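# Asymptotic shape of dielectric and ferrofluid drops in a strong field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a liquid drop of relative permittivity (or permeability) $\kappa$ in a uniform field, and minimize the sum of surface and field energies over all sets of given volume. No symmetry, convexity or connectedness is assumed. We find the leading term of the minimal energy in the whole strong-field regime, uniformly in $\kappa\in(0,\infty)$, and prove that almost minimizers converge to a spindle with cycloidal meridian. For bounded $\kappa$ this justifies the slender-body elongation law. For large $\kappa$ the logarithm in that law is incorrect for ground states, and we determine the correct one. In that case almost minimizers are not convex: a vanishing part of their volume lies far from the spindle.

## 1. Introduction and main results

### 1.1. Introduction

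Let a drop occupy a set $\Omega\subset\mathbb R^3$ of finite perimeter with $|\Omega|=1$. Points are written $(x,y)\in\mathbb R\times\mathbb R^2$, and the applied field points in the $x$-direction $e_1$. Put $\kappa_\Omega=\kappa$ in $\Omega$ and $\kappa_\Omega=1$ outside. The induced potential solves
$$
\operatorname{div}\big(\kappa_\Omega(e_1-\nabla\varphi)\big)=0\ \text{ in }\mathbb R^3,\qquad \nabla\varphi\in L^2 .
$$
In dimensionless variables the free energy is
$$
F(\Omega)=P(\Omega)-E^2(\kappa-1)\int_\Omega(1-\partial_1\varphi),
$$
where $P$ is the perimeter and $E$ is the field strength. The same functional describes a linearly magnetizable ferrofluid drop and, for $\kappa<1$, a bubble.

Write $\varphi=(\kappa-1)\psi$. Then $\psi$ is the unique element of $\dot H^1(\mathbb R^3)$ with
$$
\int\kappa_\Omega\nabla\psi\cdot\nabla v=\int_\Omega\partial_1v\qquad\text{for all }v\in\dot H^1(\mathbb R^3). \tag{1.1}
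$$
Hence $F=G-E^2(\kappa-1)$, where
$$
G(\Omega)=P(\Omega)+\gamma D(\Omega),\qquad D(\Omega)=\int\kappa_\Omega|\nabla\psi|^2,\qquad\gamma=E^2(\kappa-1)^2 .
$$
We treat $\kappa>0$ and $\gamma>0$ as independent parameters and set
$$
\mathfrak m(\kappa,\gamma)=\inf\{G(\Omega):|\Omega|=1\}.
$$

Taylor [15], Garton and Krasucki [5] and Rosenkilde [11] studied the shape of such drops by assuming that it is a spheroid. Bacri and Salin [1] used the same assumption to explain the abrupt elongation of ferrofluid drops. Sherwood [12] and Stone, Lister and Brenner [13] replaced it by formal slender-body theory for bodies of revolution. These theories predict an aspect ratio of order $(\gamma\Lambda_0)^{3/7}$ in strong fields, where $\Lambda_0\sim\frac37\ln\gamma$ is the logarithm of the aspect ratio itself.

The closest rigorous results concern the case $\kappa=1$ of $G$. It describes a domain with rigidly prescribed magnetization, and (1.1) is then a Poisson equation. Knüpfer and Nolte [7] found the scaling of the minimal energy in that case. Knüpfer and Stantejsky [8] derived a one-dimensional $\Gamma$-limit for the cross-sectional area and solved the limit problem. For perfect conductors the known results are of a different kind: small distortions carrying charge make the variational problem ill-posed [6, 10]. To our knowledge, neither the leading term of the energy nor the limiting shape has been established for the transmission problem $\kappa\ne1$.

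We solve this problem for all $\kappa$ at once. Define
$$
\bar\kappa=\max\{\kappa,1\},\qquad N=\frac{\gamma^{6/7}}{\bar\kappa},\qquad \Lambda=\frac12\ln N,\qquad \ell=\Big(\frac{\gamma\Lambda}{2\pi}\Big)^{2/7}. \tag{1.2}
$$
For fixed $\kappa\neq1$, the condition $N\to\infty$ means $E\to\infty$. For large $\kappa$ it means $E\gg\kappa^{-5/12}$. Set
$$
w=2\sqrt\pi,\qquad H_*=\Big(\frac{4\sqrt w}{5\pi}\Big)^{4/7},\qquad X=\frac{\pi H_*^{3/4}}{\sqrt w},\qquad c_*=\frac{7w}{5\sqrt{H_*}}\approx 6.12 .
$$
Let $a_*$ be the function that vanishes for $|x|\ge X$ and is given on $[-X,X]$ by
$$
x=\frac X\pi(\theta+\sin\theta),\qquad a_*=\frac{H_*}4(1+\cos\theta)^2,\qquad|\theta|\le\pi. \tag{1.3}
$$
The graph of $\sqrt{a_*}$ is a stretched cycloid.

Our first result gives the energy.

**Theorem 1.1.** *As $N\to\infty$, uniformly in $\kappa\in(0,\infty)$,*
$$
\mathfrak m(\kappa,\gamma)=(c_*+o(1))\left(\frac{\gamma}{4\pi}\ln\frac{\gamma^{6/7}}{\max\{\kappa,1\}}\right)^{1/7}=(c_*+o(1))\,\ell^{1/2}.
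$$

Let $(\kappa_n,\gamma_n)$ be any sequence with $N_n\to\infty$. Sets $\Omega_n$ of unit volume are called *almost minimizers* if $G(\Omega_n)/\mathfrak m(\kappa_n,\gamma_n)\to1$. We write $\Omega_x=\{y:(x,y)\in\Omega\}$, and $B(z,R)$ for a disc in $\mathbb R^2$.

**Theorem 1.2.** *Let $\Omega_n$ be almost minimizers, and put $R_n(x)=\big(a_*(x/\ell_n)/(\pi\ell_n)\big)^{1/2}$. There are $\xi_n\in\mathbb R$ such that the following hold.*

1. *The cross-sections are asymptotically the discs of the spindle (1.3):*
$$
\int_{\mathbb R}\min_{z\in\mathbb R^2}\big|(\Omega_n)_x\,\triangle\,B(z,R_n(x-\xi_n))\big|\,dx\to0 .
$$
2. *All but $o(1)$ of the volume lies in one circular cylinder parallel to the field, of radius at most $\sqrt{\bar\kappa_n}\,\ell_n^{-1/2}N_n^{o(1)}$.*
3. *$P(\Omega_n)/G(\Omega_n)\to6/7$.*

The spindle has radius of order $\ell^{-1/2}$. The next theorem shows that for large $\kappa$ the whole drop is much wider than this.

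**Theorem 1.3.** *Let $\Omega_n$ be almost minimizers and let $\theta>0$. For large $n$, no circular cylinder of radius $\sqrt{\bar\kappa_n}\,\ell_n^{-1/2}N_n^{-\theta}$, in any direction, contains $\Omega_n$ up to a null set. If $\kappa_n\ge N_n^\theta$, then $\Omega_n$ is not convex for large $n$.*

**Remark 1.4.** The aspect ratio of the spindle is $X\sqrt{\pi/H_*}\,\ell^{3/2}\approx2.66\,(\gamma\Lambda/2\pi)^{3/7}$, and $\Lambda=\frac37\ln\gamma-\frac12\ln\bar\kappa$. Thus the classical logarithm $\Lambda_0$ is correct for ground states exactly when $\ln\bar\kappa=o(\ln\gamma)$. For instance, if $E$ is fixed and $\kappa\to\infty$, then $\Lambda/\Lambda_0\to5/12$.

**Remark 1.5.** The condition $N\to\infty$ covers the whole range in which the ball is far from optimal. Indeed, the ball has $D=1/(\kappa+2)$, so $\mathfrak m\le C(1+\gamma/\bar\kappa)$. Suppose $N\le N_0$, with $N_0$ a large constant, and put $\gamma_0=(N_0\bar\kappa)^{7/6}$. Theorem 1.1 gives
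$$
\mathfrak m(\kappa,\gamma)\ge(\gamma/\gamma_0)\,\mathfrak m(\kappa,\gamma_0)\ge c\gamma/\bar\kappa .
$$
Also $\mathfrak m\geq c$ by the isoperimetric inequality. So the ball is optimal up to a constant factor when $N$ is bounded.

**Remark 1.6.** The theorems apply to minimizers whenever these exist. We do not study existence, regularity or the fine structure of the tips. We make no claim about local minimizers, which may be what is seen in experiments.

We briefly describe the proof. A slender drop with cross-sectional area $A(x)$ carries a line charge proportional to $A'(x)$. When $\kappa$ is large, thin side branches can carry this charge to a distance $\sqrt\kappa\,\ell^{-1/2}$ at negligible cost, which removes part of the logarithm. We build such branches by a self-similar construction, in the spirit of domain branching [2, 9].

For the lower bound we cut the drop by all cylinders parallel to the field with radii in a suitable range. We apply a sharp one-dimensional inequality in each cylinder and then average. The averaging identity is a version of the Fefferman–de la Llave decomposition of the Coulomb energy [3]. The one-dimensional inequality is of Sz.-Nagy's type [14], and up to constants its functional is the limit functional of [8].

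Section 2 introduces the rescaled problem and the one-dimensional lemmas. Section 3 contains the upper and lower bounds and the analysis of almost minimizers. The theorems are proved in Section 4.

## 2. Variational problem

### 2.1. Duality and rescaling

We use $D(U)$ and $\kappa_U$ for any set $U$ of finite volume.

**Lemma 2.1.** *Let $v\not\equiv0$ be Lipschitz with compact support, and let $V\in L^2(\mathbb R^3;\mathbb R^3)$ satisfy $\operatorname{div}V=\partial_1\mathbf 1_U$. Then*
$$
\frac{\big(\int_U\partial_1v\big)^2}{\int\kappa_U|\nabla v|^2}\le D(U)\le\int\frac{|V|^2}{\kappa_U}.
$$

*Proof.* Apply the Cauchy–Schwarz inequality to (1.1), and to the identity $D(U)=\int_U\partial_1\psi=\int V\cdot\nabla\psi$. ∎

From now on we fix a sequence of parameters with $N\to\infty$ and omit its index. The sequence is arbitrary, so all limits are uniform in $\kappa$. Put
$$
U=\ell^{-1}\Omega,\qquad\varepsilon=\ell^{-3/2},\qquad\sigma=\sqrt{\bar\kappa}\,\varepsilon .
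$$
Since $D$ scales like a volume, we have $|U|=\varepsilon^2$ and
$$
G(\Omega)=\ell^{1/2}J(U),\qquad J(U)=\frac{P(U)}\varepsilon+\frac{2\pi}\Lambda\,\frac{D(U)}{\varepsilon^4}. \tag{2.1}
$$
By (1.2),
$$
\Lambda\to\infty,\qquad\varepsilon\le\sigma,\qquad\ln\frac1\sigma=\Lambda+\frac37\ln\frac\Lambda{2\pi}. \tag{2.2}
$$

### 2.2. The limit problem

Let $\mathcal A=\{a\in H^1(\mathbb R)\cap L^1(\mathbb R):a\ge0\}$ and
$$
I(a)=\int_{\mathbb R}\big(w\sqrt a+a'^2\big)\,dx .
$$

**Lemma 2.2.**

1. *For $a\in\mathcal A$ we have $I(a)\ge c_*\big(\int a\big)^{5/7}$.*
2. *The function $a_*$ is $C^1$, and*
$$
\int a_*=1,\qquad\int w\sqrt{a_*}=\tfrac67c_*,\qquad\int a_*'^2=\tfrac17c_*,\qquad a_*<1,\qquad|a_*'|<1 .
$$
3. *If $a_n\in\mathcal A$, $\int a_n\to1$ and $I(a_n)\to c_*$, then suitable translates of $a_n$ converge to $a_*$ in $L^1$.*

*Proof.* Let $H=\max a>0$ and $v=\int a$. The function $W_H(s)=w(\sqrt s-s/\sqrt H)$ is nonnegative on $[0,H]$. Since $a$ tends to zero at $\pm\infty$,
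$$
I(a)-\frac{wv}{\sqrt H}=\int\big(W_H(a)+a'^2\big)\ge2\int\sqrt{W_H(a)}\,|a'|\ge4\int_0^H\sqrt{W_H}=\frac\pi2\sqrt w\,H^{5/4}. \tag{2.3}
$$
The expression $wvH^{-1/2}+\frac\pi2\sqrt wH^{5/4}$ has its unique minimum at $H=H_*v^{4/7}$, with value $c_*v^{5/7}$. This proves (1).

Direct computation from (1.3) gives $a_*'^2=W_{H_*}(a_*)$ and $\int a_*=1$. So (2.3) is an equality for $a_*$, and its two sides equal $\frac27c_*$. The stated integrals follow. Moreover $H_*<0.7$ and $\max W_{H_*}=w\sqrt{H_*}/4<0.8$. This proves (2).

In (3), inequality (2.3) forces $\max a_n\to H_*$. Translate $a_n$ so that its maximum is at $0$. A subsequence converges locally uniformly to some $a\in\mathcal A$ with $a(0)=\max a=H_*$ and $\int a\le1$. By lower semicontinuity,
$$
\int\big(W_{H_*}(a)+a'^2\big)\le\tfrac27c_* .
$$
Thus both inequalities in (2.3) are equalities for $a$. It follows that $a$ is monotone on each side of $0$ and that $a'^2=W_{H_*}(a)$. Hence $a$ is obtained from $a_*$ by inserting an interval on which $a=H_*$. Since $\int a\le1=\int a_*$, that interval is trivial, so $a=a_*$. Pointwise convergence and convergence of the integrals give convergence in $L^1$. ∎

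We have no $H^1$ bound for the cross-sectional area of a general drop. The next lemma replaces the area by a nearby element of $\mathcal A$.

**Lemma 2.3.** *Let $0<\delta<1$, $a\ge0$ and $\int a\le1$. Suppose that*
$$
a=M+b_1+b_2,\qquad M'=g+k,
$$
*where $b_1,k\in L^1(\mathbb R)$ and $b_2,g\in L^2(\mathbb R)$. Put*
$$
e=\int\big(w\sqrt a+g^2\big),\qquad\eta=\|b_1\|_1+\|k\|_1+\|b_2\|_2^2 .
$$
*Then there is $\tilde a\in\mathcal A$ with*
$$
I(\tilde a)\le e+4w\delta^{-3/2}\eta,\qquad\|\tilde a-a\|_1\le\sqrt\delta\,e+4\eta/\delta .
$$

*Proof.* If $\|k\|_1>\delta$, take $\tilde a=0$. Otherwise let $K(x)=\int_{-\infty}^xk$, so that $|K|\le\delta$. Set
$$
\beta=|a-M|\,\mathbf 1_{\{|a-M|>\delta\}},\qquad\tilde a=(M-K-2\delta)_+ .
$$
Considering which of $|b_1|,|b_2|$ is larger, we get $\beta\le2|b_1|+4b_2^2/\delta$. Hence $\|\beta\|_1\le4\eta/\delta$.

Since $|a-M|\le\delta+\beta$, we have $a-\beta-4\delta\le\tilde a\le a+\beta$. Therefore
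$$
|\tilde a-a|\le\beta+\min\{a,4\delta\}\le\beta+2\sqrt{\delta a}.
$$
At each point $\beta=0$ or $\beta>\delta$, so $\sqrt{\tilde a}\le\sqrt a+\beta/\sqrt\delta$. Finally $|\tilde a'|\le|g|$. Integrating these inequalities proves the lemma. ∎

## 3. Asymptotic behavior of the energy and of almost minimizers

### 3.1. Upper bound

**Proposition 3.1.** *We have $\limsup\,\inf\{J(U):|U|=\varepsilon^2\}\le c_*$.*

*Proof.* Fix a small $\delta\le1/200$ with $X/\delta\in\mathbb N$. Let $a$ be the piecewise affine interpolant of $a_*$ on the grid $\delta\mathbb Z$, normalized so that $\int a=1$. Then $a$ is even and strictly decreasing on $[0,X]$. Also $a\le1$, $|a'|\le1$, and $I(a)\to c_*$ as $\delta\to0$. Below, $C$ is absolute and $C_\delta$ depends only on $\delta$.

**Step 1. Needles.** A *needle* with area $\alpha(x)\geq0$ and centre $c(x)\in\mathbb R^2$ is a set
$$
Z=\{(x,y):|y-c(x)|<R(x)\},\qquad\pi R^2=\varepsilon^2\alpha .
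$$
Here $\alpha$ and $c$ are continuous and piecewise affine, and $\alpha$ has compact support. The area formula gives
$$
\varepsilon^{-1}P(Z)\le\int w\sqrt\alpha\,(1+|c'|)\,dx+\varepsilon\int|\alpha'|\,dx. \tag{3.1}
$$
Let $\omega_{Z,x}$ be the uniform probability measure on the circle $\partial Z_x$. Differentiating $\int_{Z_x}v\,dy$ in $x$, for a test function $v$, gives
$$
\operatorname{div}\big(\varepsilon^{-2}\mathbf 1_Z\,(1,c')\big)=\alpha'(x)\,dx\otimes\omega_{Z,x}. \tag{3.2}
$$
We call the right-hand side the *charge* of $Z$.

**Step 2. The construction.** Put
$$
t_j=\delta\,200^{1-j},\qquad r_j=\varepsilon\,20^{-j},\qquad\sigma_j=\sigma\,40^{-j}.
$$
Let $j_0$ be the largest $j\ge1$ with $\sigma_j\ge200r_j$, and let $j_0=0$ if there is none. Since $\sigma_j/r_j=\sqrt{\bar\kappa}\,2^{-j}$,
$$
\sigma_j\ge10r_{j-1}\quad(1\le j\le j_0),\qquad\sigma_{j_0}<400r_{j_0},\qquad j_0\le\sqrt{\bar\kappa}. \tag{3.3}
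$$

Generation $0$ consists of the needle with area $a$ and centre $0$. We describe the later generations over $x\ge0$. Over $x\le0$ we take the mirror image.

A *site of order $j$* is an interval $S$ of length $t_j$ on which a specified needle of generation $j-1$, the *parent*, has constant centre $z$ and constant slope $\alpha'=-s<0$. The sites of order $1$ are the grid cells in $[0,X]$.

For $j\le j_0$, attach two needles of generation $j$ to each site of order $j$. Their centres are $z\pm p(x)\mathbf e$, with $\mathbf e$ a unit vector specified below. They extend over three consecutive intervals:

- On $S$, the area grows from $0$ with slope $s/2$, and $p=3r_{j-1}$.
- On $S+t_j$, the area is constant, and $p$ grows affinely from $3r_{j-1}$ to $\sigma_j$.
- On $S+2t_j$, the area decreases to $0$ with slope $-s/2$, and $p=\sigma_j$.

The last interval of each new needle is cut into $200$ sites of order $j+1$.

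The intervals of order $j$ are thus the cells of length $t_j$ in $[0,X]$, translated by $2(t_1+\dots+t_{j-1})$. Each of them carries $2^{j-1}$ sites. On the $i$-th cell we let $\mathbf e$ have polar angle $\frac\pi4\,(i\bmod4)$.

For $j\ge1$, at most $3\cdot2^j$ needles of generation $j$ lie over any given $x$, and they satisfy
$$
|\alpha'|\le2^{-j},\qquad\alpha\le200\,\delta\,400^{-j},\qquad R\le r_j,\qquad|c'|\le5^j\sigma/\delta. \tag{3.4}
$$
The ratio $R/r_j$ depends only on the original grid cell and on the relative position along the needle. Hence
$$
\text{the mean of }\ln(r_j/R)\text{ over the first, or the last, interval of a needle is at most }C_\delta. \tag{3.5}
$$
In generation $0$, the mean of $\ln(r_0/R)$ over $[-X,X]$ is likewise at most $C_\delta$.

The needles are pairwise disjoint. To see this, take a needle of generation $j\geq1$ attached to $S$, and call it together with its descendants a *family*.

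- The descendants stay within $\sigma_j/10$ of the point $z\pm\sigma_j\mathbf e$. The family lies over the four cells $S,\dots,S+3t_j$.
- By (3.3), the family lies outside $B(z,r_{j-1})$, so it misses the parent.
- The family lies in the open cone with vertex $z$, axis $\pm\mathbf e$ and half-angle $\pi/8$. Two families with the same parent therefore lie in disjoint cones or over disjoint intervals.

Disjointness of all needles follows by considering the last common ancestor of two of them.

Let $U$ be the union of all needles. By (3.4), $|U|/\varepsilon^2\in[1,1+C\delta]$. All areas depend linearly on $a$, while the centres do not depend on its size. We may therefore divide $a$ by this factor and assume $|U|=\varepsilon^2$. The preceding estimates remain valid.

By (3.1), (3.3) and (3.4),
$$
\begin{aligned}
\frac{P(U)}\varepsilon&\le\int w\sqrt a+C\sum_{j\ge1}\sqrt\delta\,10^{-j}\Big(1+\frac{5^j\sigma}\delta\Big)+C\varepsilon(j_0+1)\\
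&\le\int w\sqrt a+C\sqrt\delta+C_\delta\sigma .
\end{aligned} \tag{3.6}
$$

**Step 3. The field energy.** We construct a field with divergence $\varepsilon^{-2}\partial_1\mathbf 1_U$. Let
$$
T=\varepsilon^{-2}\sum_Z\mathbf 1_Z\,(0,c').
$$
If $j_0=0$, then $T=0$. Otherwise $\kappa=\bar\kappa$, and (3.4) gives
$$
\int\frac{|T|^2}{\kappa_U}=\frac1{\sigma^2}\sum_Z\int\alpha|c'|^2\le\frac C\delta\sum_{j\geq1}8^{-j}\le C_\delta. \tag{3.7}
$$
By (3.2), $\operatorname{div}(\varepsilon^{-2}\mathbf 1_Ue_1+T)$ is the total charge. We split it as $\mu_1+\dots+\mu_{j_0}+\mu_\infty$.

The measure $\mu_j$ is the sum, over the sites of order $j$, of the charges on $S$ of the parent and of the two attached needles. The measure $\mu_\infty$ is the charge on the sites of order $j_0+1$. Mirror images are included in both.

*The measures $\mu_j$.* Fix a site of order $j\le j_0$ and a point $x\in S$. The three charges are $-s$, $s/2$, $s/2$. They sum to zero and lie on circles in $B(z,4r_{j-1})$. Solve the planar Neumann problem with this source in $B(z,5r_{j-1})$, and extend the gradient of the solution by zero.

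The Neumann function of the unit disc equals $-\frac1{2\pi}\ln|y-y'|+O(1)$ on $B(0,4/5)$. The resulting field therefore has squared $L^2(\mathbb R^2)$ norm at most
$$
Cs^2\Big(1+\ln\frac{r_{j-1}}{R_{\rm parent}}+\ln\frac{r_j}{R_{\rm child}}\Big),\qquad s\le2^{1-j}.
$$
For $j\ge2$, the centres of the $2^{j-1}$ sites over $x$ are at least $\sigma_{j-1}\geq200r_{j-1}$ apart. So these discs are disjoint. Summing over the sites and using (3.5), we obtain a field $V_j$ with
$$
\operatorname{div}V_j=\mu_j,\qquad\|V_j\|_2^2\le C_\delta2^{-j}. \tag{3.8}
$$

*The measure $\mu_\infty$.* We have $\mu_\infty=\hat s(x)\,dx\otimes\bar\omega_x$. Here $\hat s$ is obtained by shifting the two halves of $a'$ away from the origin by $2(t_1+\dots+t_{j_0})$. In particular
$$
\int\hat s=0,\qquad\int\hat s^2=\int a'^2 .
$$
The measure $\bar\omega_x$ is the average of the uniform measures on $2^{j_0}$ circles. These have a common radius $R(x)$ and centres $\sum_{j\le j_0}\pm\sigma_j\mathbf e_j(x)$.

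Two circles whose signs first differ at index $j$ are at distance at least $\sigma_j$. Such pairs make up the fraction $2^{-j}$ of all pairs. Using (3.3), we get
$$
\begin{aligned}
\iint\ln\frac1{|y-y'|}\,d\bar\omega_x\,d\bar\omega_x&\le\sum_{j=1}^{j_0}2^{-j}\ln\frac1{\sigma_j}+2^{-j_0}\ln\frac1{R(x)}\\
&\le\ln\frac1\sigma+C+\ln\frac{r_{j_0}}{R(x)} .
\end{aligned} \tag{3.9}
$$

Let $\omega_1$ be the uniform probability measure on the unit circle. For small $\sigma$, all needles lie in $\{|y|<1\}$. Let $V_\infty(x,\cdot)$ be the planar gradient field, decaying at infinity, with divergence $\hat s(x)(\bar\omega_x-\omega_1)$.

The logarithmic potential of $\omega_1$ vanishes in the closed unit disc. So the squared norm of $V_\infty(x,\cdot)$ is $\hat s(x)^2/2\pi$ times the left side of (3.9). By (3.5),
$$
\|V_\infty\|_2^2\le\frac1{2\pi}\ln\frac1\sigma\int a'^2+C_\delta. \tag{3.10}
$$

It remains to remove $\hat s\,dx\otimes\omega_1$. Let $\vartheta$ be the uniform probability density on the annulus $1<|y|<2$. Let $Y$ be the bounded radial field supported on this annulus with $\operatorname{div}Y=\omega_1-\vartheta$. Then
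$$
V_0=\Big(\vartheta(y)\int_{-\infty}^x\hat s,\ \ \hat s(x)Y(y)\Big)
$$
has divergence $\hat s\,dx\otimes\omega_1$, and $\|V_0\|_2\le C$.

Now $V=V_0+V_\infty+\sum_{j=1}^{j_0}V_j-T$ satisfies $\operatorname{div}V=\varepsilon^{-2}\partial_1\mathbf 1_U$. If $j_0\ge1$, then $\kappa_U\ge1$. If $j_0=0$, then $V$ vanishes in $U$, because $V_\infty$ is radial and is zero inside the charged circle. In both cases Lemma 2.1, (3.7), (3.8) and (3.10) give
$$
\varepsilon^{-2}D(U)^{1/2}\le\Big(\frac1{2\pi}\ln\frac1\sigma\int a'^2\Big)^{1/2}+C_\delta .
$$
Together with (2.2) and (3.6), this yields $\limsup J(U)\le I(a)+C\sqrt\delta$. Letting $\delta\to0$ finishes the proof. ∎

### 3.2. Lower bound

Let $U$ be any sequence of sets with $|U|=\varepsilon^2$ and $J(U)\le C$. Let $\psi$ solve (1.1) for $U$, and put
$$
u=\varepsilon^{-2}\mathbf 1_U,\qquad h=\varepsilon^{-2}\mathbf 1_{U^c}\nabla\psi,\qquad f=\varepsilon^{-2}\kappa\mathbf 1_U\nabla\psi .
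$$
By (1.1), (2.1) and the Cauchy–Schwarz inequality,
$$
\operatorname{div}(ue_1-h-f)=0,\qquad\|h\|_2^2\le\frac{D(U)}{\varepsilon^4}\le C\Lambda,\qquad\|f\|_1\le C\sigma\sqrt\Lambda. \tag{3.11}
$$

Set
$$
\rho_1=\sigma\Lambda,\qquad\rho_2=\frac1\Lambda,\qquad\Lambda'=\ln\frac{\rho_2}{\rho_1}.
$$
By (2.2), $\Lambda'/\Lambda\to1$. On the set of discs $B=B(z,\rho)$ with $\rho_1<\rho<\rho_2$ we use the measure
$$
d\nu=\frac1{\Lambda'}\,\frac{dz}{\pi\rho^2}\,\frac{d\rho}\rho .
$$

Write $h=(h_1,h_\perp)$ and $f=(f_1,f_\perp)$, and let $\mathbf n$ be the outer normal of $B$. For each disc, define the following functions of $x$:
$$
a=\int_Bu,\qquad b_1=\int_Bf_1,\qquad b_2=\int_Bh_1,
$$
$$
g=\int_{\partial B}h_\perp\cdot\mathbf n,\qquad k=\int_{\partial B}f_\perp\cdot\mathbf n .
$$
Test the first equation in (3.11) with products of a function of $x$ and a function of $|y-z|$. This shows that, for $\nu$-almost every disc,
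$$
M:=a-b_1-b_2\quad\text{satisfies}\quad M'=g+k .
$$
The normalized volume $v=\int a\,dx$ in the cylinder satisfies
$$
0\le v\le1,\qquad\int_{\mathbb R^2}v\,\frac{dz}{\pi\rho^2}=1\quad\text{for every }\rho. \tag{3.12}
$$
Let $e$ and $\eta$ be the quantities of Lemma 2.3 for these data.

**Lemma 3.2.** *We have $\int e\,d\nu\le J(U)+o(1)$ and $\int\eta\,d\nu\le C\Lambda^{-1/2}$.*

*Proof.* For almost every $x$ and almost every disc, the planar isoperimetric inequality gives
$$
\varepsilon w\sqrt{a(x)}\le P(U_x\cap B)=P(U_x;B)+\mathcal H^1(U_x\cap\partial B).
$$
The integral of the right side against $dz/(\pi\rho^2)$ is $P(U_x)+2|U_x|/\rho$. Since $\int P(U_x)\,dx\le P(U)$,
$$
\iint w\sqrt a\,dx\,d\nu\le\frac{P(U)}\varepsilon+\frac{2\varepsilon}{\rho_1}\le\frac{P(U)}\varepsilon+\frac2\Lambda. \tag{3.13}
$$

For fixed $x$ and $\rho$, the function $z\mapsto g$ is the convolution of $\operatorname{div}_yh_\perp$ with $\mathbf 1_{B(0,\rho)}$. Let $\Phi(|\zeta|)$ be the Fourier transform of $\mathbf 1_{B(0,1)}$. Plancherel's identity gives $\int_0^\infty t\,\Phi(t)^2dt=2\pi^2$. Hence, for every $\zeta\ne0$,
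$$
\int_0^\infty|\zeta|^2\rho^4\,\Phi(\rho|\zeta|)^2\,\frac{d\rho}{\pi\rho^3}=2\pi .
$$
Applying Plancherel's identity in $z$, we obtain
$$
\int\|g\|_2^2\,d\nu\le\frac{2\pi}{\Lambda'}\|h\|_2^2\le\frac{2\pi}{\Lambda'}\,\frac{D(U)}{\varepsilon^4}. \tag{3.14}
$$
Adding (3.13) and (3.14) proves the first assertion.

By Fubini's theorem, the Cauchy–Schwarz inequality and (3.11),
$$
\int\|k\|_1\,d\nu\le\frac{2\|f\|_1}{\rho_1}\le\frac C{\sqrt\Lambda},\qquad\int\|b_1\|_1\,d\nu\le\|f\|_1\le C\sigma\sqrt\Lambda,
$$
$$
\int\|b_2\|_2^2\,d\nu\le\pi\rho_2^2\|h\|_2^2\le\frac C\Lambda .
$$
Since $\sigma\Lambda\to0$, the second assertion follows. ∎

Apply Lemma 2.3 with $\delta=\Lambda^{-1/4}$ to almost every disc. We obtain functions $\tilde a\in\mathcal A$, measurable in the disc by their explicit formula, with
$$
\int I(\tilde a)\,d\nu\le J(U)+o(1),\qquad\int\|\tilde a-a\|_1\,d\nu=o(1). \tag{3.15}
$$
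Put $\tilde v=\int\tilde a\,dx$ and
$$
\Delta=I(\tilde a)-c_*\min\{\tilde v,1\}+\|\tilde a-a\|_1 .
$$

**Proposition 3.3.** *We have $\Delta\ge\|\tilde a-a\|_1\geq0$ and*
$$
\int\Delta\,d\nu\le J(U)-c_*+o(1).
$$
*In particular $\liminf J(U)\ge c_*$.*

*Proof.* By Lemma 2.2, $I(\tilde a)\ge c_*\tilde v^{5/7}\ge c_*\min\{\tilde v,1\}$. This gives the first claim. Since $v\le1$, we also have
$$
\min\{\tilde v,1\}\ge v-\|\tilde a-a\|_1 .
$$
Integrate against $\nu$ and use (3.12) and (3.15). ∎

### 3.3. Asymptotic profile and location

Let $A(x)=\varepsilon^{-2}|U_x|$ be the normalized area of the whole cross-section.

**Proposition 3.4.** *Suppose that $J(U)\to c_*$. Then there are $x_0\in\mathbb R$ and a disc $B(z,\rho)$, depending on the index of the sequence, such that $\rho\le\min\{\sigma N^{o(1)},1/\Lambda\}$ and*
$$
\|A(x_0+\cdot)-a_*\|_1\to0,\qquad\varepsilon^{-2}\big|U\setminus(\mathbb R\times B(z,\rho))\big|\to0 .
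$$

*Proof.* By Proposition 3.3 there are numbers $\lambda\in(0,\frac12)$ with $\lambda\to0$ and $\int\Delta\,d\nu<\lambda^2$. By (3.12), the integral of $v$ over the discs with $\rho<\rho_1e^{\lambda\Lambda'}$ equals $\lambda$. So one of these discs satisfies $\Delta<\lambda v$. Its radius obeys the stated bound.

For this disc $v>0$ and $|\tilde v-v|\le\lambda v$. Hence
$$
c_*\tilde v^{5/7}\le I(\tilde a)\le c_*\tilde v+\lambda v\le(c_*+2\lambda)\tilde v .
$$
It follows that $\tilde v\ge1-o(1)$. Since $\tilde v\le(1+\lambda)v\le1+\lambda$, we conclude that
$$
v\to1,\qquad\tilde v\to1,\qquad I(\tilde a)\to c_*,\qquad\|\tilde a-a\|_1\to0 .
$$
By Lemma 2.2(3), translates of $a$ converge to $a_*$ in $L^1$. Finally $A\ge a$ and $\int(A-a)=1-v\to0$. This proves both assertions. ∎

### 3.4. Further analysis of drops contained in a thin cylinder

The next estimate uses the capacitary potential of a planar annulus as a test function.

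**Proposition 3.5.** *Suppose that $J(U)\to c_*$, and that $U$ lies, up to a null set, in a circular cylinder of radius $R=\sigma N^{-\theta}$, where $\theta>0$ is fixed. Then*
$$
\liminf\frac{2\pi}\Lambda\,\frac{D(U)}{\varepsilon^4}\ge(1+2\theta)\frac{c_*}7 .
$$

*Proof.* Translate $U$ so that $x_0=0$ in Proposition 3.4. The set $U\cap(\mathbb R\times B(z,\rho))$ then has positive measure in both $\{x>X/2\}$ and $\{x<-X/2\}$. Since $\rho\to0$ and $R\to0$, the axis of the given cylinder has the form $y=z_0+\tau x$ with $\tau\to0$. Thus
$$
U\subset\{|y-z_0-\tau x|<2R\}
$$
up to a null set.

Let $L=\ln(\rho_2/2R)$. By (2.2), $L=(1+2\theta+o(1))\Lambda$. Define
$$
q(y)=\min\Big\{1,\ \frac1L\Big(\ln\frac{\rho_2}{|y|}\Big)_+\Big\},\qquad\text{so that}\quad\int|\nabla q|^2=\frac{2\pi}L .
$$
For a fixed nonzero $\phi\in C_c^\infty(\mathbb R)$, put $\chi(x,y)=\phi(x)\,q(y-z_0-\tau x)$. Almost everywhere on $U$ we have $\nabla\chi=\phi'e_1$. Therefore
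$$
\varepsilon^{-2}\int_U\partial_1\chi=\int A\phi'\to-\int a_*'\phi .
$$
Moreover,
$$
\int\kappa_U|\nabla\chi|^2\le(1+2|\tau|^2)\frac{2\pi}L\int\phi^2+C_\phi(\rho_2^2+\sigma^2)=(1+o(1))\frac{2\pi}L\int\phi^2 .
$$
Lemma 2.1 now gives
$$
\liminf\frac{2\pi}\Lambda\,\frac{D(U)}{\varepsilon^4}\ge(1+2\theta)\,\frac{(\int a_*'\phi)^2}{\int\phi^2}.
$$
Let $\phi\to a_*'$ in $L^2$ and use Lemma 2.2(2). ∎

## 4. Proof of Theorems 1.1, 1.2 and 1.3

### 4.1. Proof of Theorem 1.1

Propositions 3.1 and 3.3 show that $\inf J\to c_*$ along every sequence of parameters with $N\to\infty$. The theorem follows from (2.1). ∎

### 4.2. Proof of Theorem 1.2

By Theorem 1.1, almost minimizers satisfy $J(U)\to c_*$. Assertion (2) follows from Proposition 3.4, since $\ell\sigma=\sqrt{\bar\kappa}\,\ell^{-1/2}$.

To prove (3), fix $t>0$. Theorem 1.1 gives $\mathfrak m(\kappa,t\gamma)=(t^{1/7}+o(1))\,\mathfrak m(\kappa,\gamma)$. Since $P(\Omega)+t\gamma D(\Omega)\ge\mathfrak m(\kappa,t\gamma)$, we get
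$$
(t-1)\frac{\gamma D(\Omega)}{G(\Omega)}\ge t^{1/7}-1-o(1).
$$
Let $t\to1$ from above and from below. This gives $\gamma D/G\to1/7$, which is (3). Equivalently,
$$
\frac{P(U)}\varepsilon\to\frac67c_*,\qquad\frac{2\pi}\Lambda\,\frac{D(U)}{\varepsilon^4}\to\frac17c_*. \tag{4.1}
$$

For (1), translate $U$ so that $x_0=0$ in Proposition 3.4. Consider the isoperimetric deficit
$$
d(x)=\varepsilon^{-1}P(U_x)-w\sqrt{A(x)}\ge0 .
$$
By Fatou's lemma, $\liminf\int w\sqrt A\ge\int w\sqrt{a_*}=\frac67c_*$. Together with (4.1), this gives $\int d\to0$.

We use the quantitative isoperimetric inequality [4]. It states that a planar set $Q$ of finite area and finite perimeter satisfies
$$
\min_z\big|Q\,\triangle\,B(z,\sqrt{|Q|/\pi})\big|^2\le C|Q|^{3/2}\big(P(Q)-2\sqrt{\pi|Q|}\big).
$$
Thus the function
$$
b(x)=\varepsilon^{-2}\min_z\big|U_x\,\triangle\,B(z,\varepsilon\sqrt{A(x)/\pi})\big|
$$
satisfies $b\le CA^{3/4}d^{1/2}$, and trivially $b\le2A$.

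On $\{A\le2\}$ we have $b\le C\sqrt{Ad}$. On $\{A>2\}$ we have $b\le4|A-a_*|$, because $a_*<1$. Hence
$$
\int b\le C\Big(\int d\Big)^{1/2}+4\|A-a_*\|_1\to0 .
$$
Replacing $A$ by $a_*$ in the radius of the disc changes $b$ by at most $|A-a_*|$. Scaling back to $\Omega$ proves (1), with $\xi_n=\ell x_0$. ∎

### 4.3. Proof of Theorem 1.3

Suppose that the first assertion fails along a subsequence. Then Proposition 3.5 applies to that subsequence and contradicts (4.1).

Now suppose that $\kappa\ge N^\theta$ and that $\Omega$ is convex along a subsequence. By John's theorem, $\Omega$ contains an ellipsoid with semiaxes $l_1\ge l_2\ge l_3$, and is contained in the concentric ellipsoid three times as large.

Theorem 1.2(1) gives $l_1\ge c\ell$. Perimeter is monotone under inclusion of convex sets, so
$$
l_1l_2\le CP(\Omega)\le C\ell^{1/2}.
$$
Therefore $\Omega$ lies in a circular cylinder of radius $3l_2\le C\ell^{-1/2}$. For large $N$ this radius is smaller than $\sqrt\kappa\,\ell^{-1/2}N^{-\theta/4}$. That contradicts the first assertion, applied with $\theta/4$. ∎
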